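# Ascent Paths without Souslin Trees on $\mu^+$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Relative to a weakly compact cardinal, it is consistent that $\mu=\mu^{<\mu}$ and there is no Souslin tree on $\mu^+$, although $\square_{\mu,2}$ holds and some $\mu$-complete Aronszajn tree on $\mu^+$ has an ascent path. In particular, $CH+SH(\aleph_2)$ does not imply that $\aleph_2$-Aronszajn trees are special, or that they can be made special without changing cofinalities. Nor does it imply that they have stationary antichains.

**Introduction** Souslin's hypothesis $SH(\mu^+)$ says that there is no $\mu^+$-Souslin tree. Laver and Shelah [LvSh] obtained $CH+SH(\aleph_2)$ from a weakly compact cardinal, by a method which makes all $\aleph_2$-Aronszajn trees special. Shelah and Stanley [ShSt 279] proved that this stronger conclusion needs a weakly compact cardinal. The basic obstruction to it is an ascent path, and by [LHL] the principle $\square(\aleph_2)$ already produces an Aronszajn tree with one.

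For $SH(\mu^+)$ itself the picture depends on cardinal arithmetic. Assume $\mu=\mu^{<\mu}$. If $2^\mu=\mu^+$, then a non reflecting stationary set of ordinals of cofinality $<\mu$ yields a Souslin tree (Gregory [G]), and even a $\mu$-complete one (Kojman and Shelah [KoSh]). Rinot obtained Souslin trees from $\square(\mu^+)$ in [R1] and from $\square(\mu^+,<\mu)$ in [R2], again with $2^\mu=\mu^+$. Less is known when $2^\mu>\mu^+$. Lower bounds for the consistency strength appear in [ShSt 154] and [LHR], and the latter records the expectation that weak compactness is needed here too. Susice [Su] showed that $\square_{\mu,2}$ is consistent with all $\mu^+$-Aronszajn trees being special.

As far as we know, all published models of $CH+SH(\aleph_2)$ rest on the Laver–Shelah chain condition, which fails for a tree with an ascent path. One could therefore hope to confirm the expectation by deriving a Souslin tree from $CH$ and an ascent path. We show that this cannot be done (Corollary 4 below). The tree which carries the path in our model can be made $\mu$-complete, or alternatively free of stationary antichains. On $\aleph_1$, Shelah [Sh] separated Souslin's hypothesis from specialization, and Schlindwein [Sc] separated it from the existence of stationary antichains. Our method is different from theirs.

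We first construct the model from a chain condition principle (Theorem 2), and then get the principle from a weakly compact cardinal (Theorem 3). The idea of working in an inner model which contains a tree but omits its generic branch is Kunen's [Ku]. The new difficulty is that other trees of the inner model also acquire branches, so they cannot be specialized. We give them antichains by a closed forcing which uses all translates of the generic branch symmetrically. The antichains then do not reveal the branch.

Theorem 3 adapts known arguments: with its closed forcing omitted, it amounts to the theorem of [Su]. Its proof is the splitting argument of [LvSh], with two threads carried along, as in Jensen's and Shani's work on $\square_{\mu,2}$ (see [CFM], [Sn]).

We do not determine the consistency strength of $CH+SH(\aleph_2)$, nor whether it is compatible with $\square(\aleph_2)$ (Problem 6).

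**1. Notation**: (1) Throughout, $\mu$ is regular and uncountable. Stronger conditions are smaller. A forcing is $\theta$-closed if descending sequences of length $<\theta$ have lower bounds, and $\theta$-directed closed if directed sets of size $<\theta$ do. We use Easton's lemma: a $\kappa$-cc forcing remains $\kappa$-cc after $\kappa$-closed forcing.

(2) Let $\kappa=\mu^+$. A tree is *standard* if its universe is $\kappa$ and its $\alpha$-th level is $[\mu\alpha,\mu(\alpha+1))$ for each $\alpha<\kappa$. A cofinal branch is a chain meeting every level. A tree is *$\chi$-complete* if every chain of size $<\chi$ has an upper bound, and *special* if it is a union of $\mu$ antichains.

An *ascent path* through $T$ is a sequence of functions $a_\alpha:\mu\to T_\alpha$, $\alpha<\kappa$, such that for $\alpha<\beta$ we have $a_\alpha(n)<a_\beta(n)$ for all but finitely many $n<\mu$. Restricting to $n<\theta$ gives a $\theta$-ascent path in the usual sense, for every infinite regular $\theta\le\mu$.

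(3) A $\square_{\mu,2}$-sequence assigns to each limit $\alpha<\mu^+$ a set $\mathcal C_\alpha$ of one or two clubs of $\alpha$, of order type $\le\mu$. It is required that $t\cap\beta\in\mathcal C_\beta$ whenever $t\in\mathcal C_\alpha$ and $\beta<\alpha$ is a limit point of $t$.

(4) Let $\mathrm{Fn}_\xi$ be the set of partial functions from $\xi\times\kappa$ to $\mu$ of size $<\mu$. Write $u{\restriction}\zeta$ for $u{\restriction}(\zeta\times\kappa)$. Given $P_\zeta$-names $\dot S_\zeta$ for standard trees, $\zeta<\xi$, let $P_\xi$ consist of those $u\in \mathrm{Fn}_\xi$ such that, for every $\zeta<\xi$, $u{\restriction}\zeta$ is in $P_\zeta$ and forces that distinct $x,y$ with $u(\zeta,x)=u(\zeta,y)$ are incomparable in $\dot S_\zeta$. The order is reverse inclusion. We call $P_\xi$ a *specializing iteration* if each $\dot S_\zeta$ is forced by $P_\zeta$ to have no cofinal branch.

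Each $P_\zeta$ is a complete suborder of $P_\xi$, and the union of a descending sequence of length $<\mu$ is a condition. Any $<\mu$ points can be added to the domain of a condition by giving them new, distinct values. So a generic filter yields functions $f_\zeta:\kappa\to\mu$ which specialize the trees $S_\zeta$.

**2. Theorem** Suppose that

(a) $\mu=\mu^{<\mu}$, $\kappa=\mu^+=2^\mu$, and $\chi\le\mu$ is an infinite regular cardinal;

(b) $V=L[A]$ for some $A\subseteq\kappa$;

(c) in every extension of $V$ by a $\kappa$-directed closed forcing of size $\le\kappa$, every specializing iteration of length $<\kappa^+$ is $\kappa$-cc.

*Then* there is a generic extension $N$ of $V$, with the same cardinals and the same sequences of ordinals of length $<\mu$, in which:

(i) there is no $\kappa$-Souslin tree;

(ii) there is a $\chi$-complete $\kappa$-Aronszajn tree $T$ with an ascent path, such that no antichain of $T$ meets stationarily many levels of cofinality $\ge\chi$.

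**Discussion**: Condition (c) lets us specialize the trees which have no branch in a certain large extension $B$. The model $N$ will be an inner model of $B$. Condition (b) supplies canonical well-orderings, which we need in order to make all choices symmetrically.

**Proof**: Let $\mathbb C$ consist of the functions $s:\mu\times\gamma\to2$, $\gamma<\kappa$, ordered by extension. Let $b:\mu\times\kappa\to 2$ be generic for it, and put $V_1=V[b]$.

Let $\Gamma$ be the set of all $x\subseteq\mu\times\kappa$ of size $<\chi$ whose projection to $\mu$ is finite. Write $b+x$ for $b$ with its values on $x$ reversed, and put $[b]=\{b+x:x\in\Gamma\}$. Every $c\in[b]$ is $\mathbb C$-generic, with $V[c]=V_1$ and $[c]=[b]$.

For $\alpha<\kappa$, let $r_\alpha$ be the least member of $\{c{\restriction}(\mu\times\alpha):c\in[b]\}$ in the well-ordering of $V$. Let $T_\alpha$ consist of the pairs $(n,t)$, where $n<\mu$ and $t:\alpha\to2$ differs from $r_\alpha(n,\cdot)$ in fewer than $\chi$ places. Equivalently, $t$ differs from $b(n,\cdot){\restriction}\alpha$ in fewer than $\chi$ places. Order $T=\bigcup_\alpha T_\alpha$ by extending $t$ and keeping $n$ fixed. Then $T$ is a $\chi$-complete tree of height $\kappa$ with levels of size $\mu$, and $a_\alpha(n)=(n,r_\alpha(n,\cdot))$ is an ascent path. Both are computed from $\langle r_\alpha:\alpha<\kappa\rangle$.

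By recursion on $\xi\le\kappa^+$ we define a forcing $\mathbb L_\xi\in V_1$ and, when $H_\xi$ is generic for it, a forcing $P_\xi\in V_1[H_\xi]$. When $K_\xi$ is generic for $P_\xi$, we write $B_\xi=V_1[H_\xi][K_\xi]$. For $\xi<\kappa^+$ we also define, in $B_\xi$, a standard tree $S_\xi$ and sets $F_{\xi,c}\subseteq\kappa$ for $c\in[b]$.

(1) $P_\xi$ is the iteration of 1(4) for the trees $S_\zeta$, $\zeta<\xi$. Thus $P_{\xi+1}$ is already defined in $V_1[H_\xi]$.

(2) A condition $p\in\mathbb L_\xi$ is a function on a subset of $\xi$ of size $\le\mu$. Its values are pairs $p(\zeta)=(d^p_\zeta,\Pi^p_\zeta)$, where $d^p_\zeta\subseteq \mathrm{Fn}_\zeta\times\kappa$ and $\Pi^p_\zeta\subseteq[b]$ both have size $\le\mu$.

We put $p'\le p$ if $\operatorname{dom}p\subseteq\operatorname{dom}p'$ and the following holds for every $\zeta\in\operatorname{dom}p$. We have $d^p_\zeta\subseteq d^{p'}_\zeta$ and $\Pi^p_\zeta\subseteq\Pi^{p'}_\zeta$, and whenever $(u,z)\in d^{p'}_\zeta\setminus d^p_\zeta$ and $c\in\Pi^p_\zeta$,
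$$p'{\restriction}\zeta\ \Vdash\ \text{“if } u\in P_\zeta\text{, then } u\Vdash z\notin F_{\zeta,c}\text{”}.$$

(3) For $\zeta<\xi$, let $Z_\zeta$ be the set of $z$ such that $(u,z)\in d^p_\zeta$ for some $p\in H_\xi$ and $u\in K_\zeta$. Divide $\kappa\cdot(1+\xi)$ into blocks of length $\kappa$. Let $Y_\xi\subseteq\kappa\cdot(1+\xi)$ code, by Gödel pairing, $A$ and $\langle r_\alpha:\alpha<\kappa\rangle$ in block $0$, and $Z_\zeta$ and $f_\zeta$ in block $1+\zeta$.

(4) Fix the least sequence $\langle(\alpha_\xi,\beta_\xi,i_\xi):\xi<\kappa^+\rangle$ in $V$ which has $\alpha_\xi\le\xi$ and lists each member of $\kappa^+\times\kappa^+\times2$ cofinally often. Let $X_\xi$ be the $\beta_\xi$-th subset of $\kappa$ in the canonical well-ordering of $L[Y_{\alpha_\xi}]$, or $\emptyset$ if there is none. For $c\in[b]$, the model $B_\xi=L[A][c][H_\xi][K_\xi]$ has a well-ordering $<_c$ which is uniformly definable from $A,c,H_\xi,K_\xi$. Working in $B_\xi$:

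- If $i_\xi=0$ and $X_\xi$ codes a standard tree with no cofinal branch, let $S_\xi$ be that tree.
- If $i_\xi=0$ and $X_\xi$ codes a standard tree with a cofinal branch, let $F_{\xi,c}$ be its $<_c$-least cofinal branch.
- If $i_\xi=1$ and $X_\xi$ is nonstationary, let $F_{\xi,c}$ be the complement of the $<_c$-least club disjoint from $X_\xi$.

Where these clauses are silent, $F_{\xi,c}=\emptyset$ and $S_\xi$ is the least special standard tree of $V$. Such a tree exists by Specker's theorem, since $\mu=\mu^{<\mu}$.

Drop the index when $\xi=\kappa^+$, so that $B=V_1[H][K]$, and let $N=L[Y]$. The following feature of the recursion is essential:

$(\circ)$ *Its only parameters are $A$ and the set $[b]$. Replacing $b$ by another member of $[b]$ changes neither $\mathbb L$, nor $P$, nor the set $Y$ computed from given $H$ and $K$.*

**2.1 Fact**: (1) Two conditions of $\mathbb L$ with the same sets $d_\zeta$ on their common domain are compatible.

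(2) $\mathbb L_\xi$ is $\kappa$-directed closed and $\kappa^+$-cc. For $\zeta<\xi$, the quotient $\mathbb L_\xi/H_\zeta$ is $\kappa$-closed in $V_1[H_\zeta]$.

(3) For $\xi<\kappa^+$, $\mathbb C*\mathbb L_\xi$ has a dense $\kappa$-directed closed subset of size $\kappa$.

**Proof**: (1) The coordinatewise union extends both conditions, since it adds no pair $(u,z)$ at any coordinate of either.

(2) Let $p^*$ be the coordinatewise union of a directed set $D$ of at most $\mu$ conditions. We show by induction on $\zeta$ that $p^*{\restriction}\zeta\le p{\restriction}\zeta$ for all $p\in D$. A pair which is new at $\zeta$ relative to $p$ occurs in some $p'\in D$ with $p'\le p$. Then $p'{\restriction}\zeta$ forces what is required, and so does $p^*{\restriction}\zeta$.

The same argument applies to the quotient. A descending sequence of length $\le\mu$ in it lies in $V_1$, and a single member of $H_\zeta$ witnesses all its order relations. The chain condition follows from (1), the $\Delta$-system lemma and $\kappa^\mu=\kappa$.

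(3) Consider the pairs $(s,\bar p)\in V$, where $\bar p$ is like a condition but has subsets of $\Gamma$ in place of subsets of $[b]$. Here $\bar p$ names the condition $\bar p[b]$ obtained by replacing each $x$ by $b+x$. These pairs are dense, there are $\kappa$ of them, and unions give lower bounds as in (2). $\dashv$ 2.1

**2.2 Lemma** For every $\xi<\kappa^+$, $P_{\xi+1}$ is $\kappa$-cc in $V_1[H_\xi]$.

**Proof**: By induction on $\xi$. For $\zeta<\xi$, $P_{\zeta+1}$ remains $\kappa$-cc in $V_1[H_\xi]$ by Easton's lemma. It specializes $S_\zeta$, so $P_\zeta$ forces over $V_1[H_\xi]$ that $S_\zeta$ has no cofinal branch. Hence $P_\xi$ is a specializing iteration in $V_1[H_\xi]$, and it is $\kappa$-cc by (c) and 2.1(3).

Thus $\kappa=\mu^+$ in $B_\xi$, and by (4), $S_\xi$ has no cofinal branch there. Now (c) applies to $P_{\xi+1}$. $\dashv$ 2.2

Any $\kappa$ conditions of $P$ lie in some $P_{\xi+1}$. So $P$ is $\kappa$-cc in $V_1[H]$, by Easton's lemma again. It follows that $B$ has the same cardinals as $V$, and the same sequences of ordinals of length $<\mu$. The same is true of the intermediate model $N$, which is a generic extension of $V$.

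By the $\kappa^+$-cc, every subset of $\kappa$ in $B$ lies in some $B_\xi$, $\xi<\kappa^+$. By condensation, every subset $X$ of $\kappa$ in $N$ lies in some $L[Y_\alpha]$, $\alpha<\kappa^+$, and has index $<\kappa^+$ among the subsets of $\kappa$ there. So for each $i<2$ there are cofinally many $\xi$ with $X_\xi=X$ and $i_\xi=i$.

**2.3 Lemma** Let $\xi<\kappa^+$.

(1) $Z_\xi\cap F_{\xi,c}$ is bounded in $\kappa$ for every $c\in[b]$.

(2) If $X\in B_\xi$ is a subset of $\kappa$ which is not covered by $\mu$ or fewer of the sets $F_{\xi,c}$, then $X\cap Z_\xi\neq\emptyset$.

**Proof**: We have $\mathbb L_{\xi+1}\cong\mathbb L_\xi*Q$, where the conditions of $Q\in V_1[H_\xi]$ are the pairs $(d,\Pi)$, ordered as in (2) of the recursion. By the product lemma, the $Q$-generic filter is generic over $B_\xi$.

For (1), the filter contains some $(d,\Pi)$ with $c\in\Pi$. Every element of $Z_\xi\cap F_{\xi,c}$ is then the second coordinate of a pair in $d$.

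For (2), argue by density in $B_\xi$. Given $(d,\Pi)$, choose $z\in X\setminus\bigcup_{c\in\Pi}F_{\xi,c}$. Choose $u\in K_\xi$ forcing that $z$ is outside this union. Then $(d\cup\{(u,z)\},\Pi)$ extends $(d,\Pi)$ and puts $z$ into $Z_\xi$. $\dashv$ 2.3

**2.4 Claim**: There is no $\kappa$-Souslin tree in $N$.

**Proof**: Suppose $S\in N$ is one. Replacing it by $\mu$ disjoint copies, we may assume that it is standard. Choose $\xi$ with $i_\xi=0$ such that $X_\xi$ codes $S$. If $S$ has no cofinal branch in $B_\xi$, then $f_\xi\in N$ specializes it, which is impossible. So each $F_{\xi,c}$ is a cofinal branch of $S$. Put $w=F_{\xi,b}$.

For $x\in w$, the cone above $x$ is not covered by $\mu$ or fewer cofinal branches of $B_\xi$. Otherwise, add $w$ to these branches and take $x'\in w$ above $x$ and above all the levels at which two of them split. The cone above $x'$ is then contained in $w$. So it is a chain of size $\kappa$ which belongs to $N$, a contradiction.

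By 2.3(2), $Z_\xi$ therefore has an element above every $x\in w$. By 2.3(1), there is $\gamma<\kappa$ such that
$$Z'=\{z\in Z_\xi:\text{the level of } z\text{ is above }\gamma\}$$
is disjoint from $w$.

The minimal elements of $Z'$ form an antichain in $N$. Let $x\in w$ have level above $\gamma$, and choose $z\in Z'$ above $x$. The least element of $Z'$ which is $\le z$ is not on $w$, so it lies above $x$. Thus the antichain is unbounded and has size $\kappa$, a contradiction. $\dashv$ 2.4

**2.5 Claim**: A subset of $\kappa$ which is stationary in $N$ is stationary in $B$.

**Proof**: Suppose $X\in N$ is nonstationary in $B$. Choose $\xi$ with $i_\xi=1$ and $X_\xi=X$, so large that $X$ is nonstationary in $B_\xi$. No end segment of $\kappa$ is covered by $\mu$ nonstationary sets, so $Z_\xi$ is unbounded by 2.3(2). By 2.3(1), an end segment of $Z_\xi$ is contained in the club $\kappa\setminus F_{\xi,b}$. The limit points of that end segment form a club in $N$ disjoint from $X$. $\dashv$ 2.5

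**2.6 Claim**: For every $n<\mu$, $b(n,\cdot)\notin N$.

**Proof**: Otherwise there are an ordinal $\tau$ and a condition $(s,\bar p,u)$ in the generic filter for $\mathbb C*\mathbb L*P$ which forces
$$\text{“}\dot b(n,\cdot)\text{ is the }\tau\text{-th set in the canonical well-ordering of }L[\dot Y]\text{”}.$$
We may take $\bar p$ as in the proof of 2.1(3), and $u\in \mathrm{Fn}_{\kappa^+}$ with $(s,\bar p)\Vdash u\in P$.

Choose $\gamma$ with $(n,\gamma)\notin\operatorname{dom}s$, and put $b'=b+\{(n,\gamma)\}$. Then $b'$ is $\mathbb C$-generic and extends $s$. By $(\circ)$, $\bar p[b]$ and $\bar p[b']$ are conditions in the same forcing $\mathbb L\in V_1$. They differ only in their sets $\Pi_\zeta$, so they are compatible by 2.1(1).

Let $H'$ be $\mathbb L$-generic over $V_1$ and contain both. Let $K'$ be $P$-generic over $V_1[H']$ and contain $u$. Both $(b,H',K')$ and $(b',H',K')$ are generic over $V$ for $\mathbb C*\mathbb L*P$, and both contain our condition. By $(\circ)$ they give the same value to $\dot Y$. Hence $b(n,\cdot)=b'(n,\cdot)$, which fails at $\gamma$. $\dashv$ 2.6

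It remains to verify (ii). The tree $T$ and its ascent path belong to $N$. A cofinal branch of $T$ gives some $n$ and a function $h:\kappa\to2$, each of whose proper initial segments differs from $b(n,\cdot)$ in fewer than $\chi$ places. The set of all these places has order type $\le\chi$, so it is bounded in $\kappa$. It therefore has size $<\chi$ and belongs to $V$. So $h\in N$ would contradict 2.6, and $T$ is Aronszajn in $N$.

Finally, suppose that in $N$ an antichain contains a node $(n_\alpha,t_\alpha)\in T_\alpha$ for stationarily many $\alpha$ of cofinality $\ge\chi$. By 2.5 this set of levels is stationary in $B$. There, the set $x_\alpha$ on which $t_\alpha$ differs from $b(n_\alpha,\cdot)$ is bounded in $\alpha$. By Fodor's lemma and $\mu^{<\chi}=\mu$, the pair $(n_\alpha,x_\alpha)$ is constant on a stationary set. The corresponding nodes form a chain, a contradiction. $\dashv$ 2

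We now obtain the hypotheses of Theorem 2, together with a square sequence of width two.

**3. Theorem** Suppose $V=L$ and $\kappa>\mu$ is weakly compact. There is a generic extension, with no new sequences of ordinals of length $<\mu$, in which $\square_{\mu,2}$ and conditions (a), (b) and (c) of Theorem 2 hold.

**Proof**: Let $G$ be generic for $\mathrm{Col}(\mu,<\kappa)$. In $L[G]$, let $\mathbb S$ consist of the initial segments $s=\langle\mathcal C^s_\alpha:\alpha\le\gamma(s)\text{ limit}\rangle$ of $\square_{\mu,2}$-sequences, ordered by end extension. This forcing has size $\kappa$, is $(\mu+1)$-strategically closed, and adds a $\square_{\mu,2}$-sequence $C$ (see [CFM]). So $L[G][C]$ satisfies $\square_{\mu,2}$, (a) and (b). We prove (c).

A *thread* of $s$ is $\emptyset$ or a member of some $\mathcal C^s_\alpha$ of order type $<\mu$. A thread $t'$ *extends* $t$ if $t=\emptyset$, or $t'=t$, or $\sup t$ is a limit point of $t'$ and $t'\cap\sup t=t$. Let $\mathbb T$ be the forcing of all threads of $C$.

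Any nonempty thread $t$ of $s$ can be extended beyond $\gamma(s)$. For this, put $t\cup\{\sup t\}\cup\{\gamma(s)+n:0<n<\omega\}$ into $\mathcal C_{\gamma(s)+\omega}$; for $t=\emptyset$, omit $\sup t$. So $\mathbb T$ adds a club of $\kappa$.

**3.1 Fact** Let $\langle(s_i,t^0_i,t^1_i):i<\delta\rangle$ be descending, where $\delta<\mu$ is a limit ordinal. Suppose that $t^0_i,t^1_i$ are threads of $s_i$, and $\sup t^k_{i+1}>\gamma(s_i)$ for $k=0,1$. Then the $s_i$ have a lower bound of which both $\bigcup_it^0_i$ and $\bigcup_it^1_i$ are threads.

Indeed, both unions are clubs in $\gamma=\sup_i\gamma(s_i)$, of order type $<\mu$. We may take them to be the members of $\mathcal C_\gamma$. $\dashv$ 3.1

Suppose (c) fails. Fix an $\mathbb S$-name $\mathbb E$ for an offending $\kappa$-directed closed forcing. Allowing repetitions, we may assume that its universe is $\kappa$. Let $\xi<\kappa^+$ be least such that some condition of $\mathbb A=\mathbb S*\mathbb E$ forces that some specializing iteration $P_\xi$ is not $\kappa$-cc. Fix a name for this iteration, and work below that condition.

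We write $W=L[G][C][E]$ for an arbitrary such extension, so that our assertions about $W$ are forced by the condition. By minimality, $P_\zeta$ is $\kappa$-cc for $\zeta<\xi$.

Choose a transitive $M\prec H(\kappa^+)^L$ of size $\kappa$, closed under sequences of length $<\kappa$, which contains names for $\mathbb E$ and for the iteration. By weak compactness there is an elementary $j:M\to M^*$ with critical point $\kappa$, where $M^*$ is transitive and closed under sequences of length $<\kappa$. Put $\bar M=M[G][C][E]$. Then $\bar M\prec H(\kappa^+)^W$, and $\bar M$ contains every subset of $M$ of size $\le\mu$ which lies in $W$.

Let $\mathbb D$ be the set of triples $(s,e,t)$, where $s\in\mathbb S$, $e<\kappa$, and $t\in\mathcal C^s_{\gamma(s)}$ is a thread. It is dense in $\mathbb A*\mathbb T$ and has size $\kappa$. It is $\mu$-closed, by 3.1 and the closure of $\mathbb E$. It belongs to $M^*[G]$, where the absorption theorem for Levy collapses ([Cu], §14) shows that $\mathrm{Col}(\mu,[\kappa,j(\kappa)))$ is forcing equivalent to its product with $\mathbb D$.

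Force over $W$ with $\mathbb T$, obtaining a club $t^*\subseteq\kappa$ of order type $\mu$, and then with this collapse. We get a filter $G^*\supseteq G$, generic over $M^*$ for $\mathrm{Col}(\mu,<j(\kappa))$, with $C,E,t^*\in M^*[G^*]$. So $j$ lifts to $M[G]$.

Extending $C$ by $\mathcal C_\kappa=\{t^*\}$ gives a condition $s^*\in j(\mathbb S)$. It forces that $E$ is a directed subset of $j(\mathbb E)$ of size $\mu$, and so has a lower bound $\dot e^*$. Forcing with $j(\mathbb D)$ below $(s^*,\dot e^*,\emptyset)$ lifts $j$ to $\bar M$.

Let $\mathbb R=\mathbb T*\mathbb Q$ be the whole forcing just described, where $\mathbb Q$ consists of its last two steps. Then $\mathbb Q$ is forced to be $\mu$-closed, and $\mathbb R$ adds no sequences of ordinals of length $<\mu$ to $W$.

For $\zeta\le\xi$, let $\mathbb B_\zeta=\mathbb R*j(P_\zeta)$. We use the dense set of conditions $q=(r,p)$ in which $p$ is an actual function and $r\Vdash p\in j(P_\zeta)$. For $\eta<\zeta$, put $q{\restriction}\eta=(r,p{\restriction}j(\eta))$. Call a node $x$ *high* if $x\ge\kappa$. The *trace* of $q$ is the function
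$$\operatorname{tr}(q)=\{((\eta,x),\nu):\eta<\zeta,\ x<\kappa,\ p(j(\eta),x)=\nu\}.$$

A pair $q_k=(r_k,p_k)$, $k=0,1$, in $\mathbb B_\zeta$ is *split* if the two traces are equal and the following holds. Whenever $\eta<\zeta$ and $x,y$ are high, with $(j(\eta),x)\in\operatorname{dom}p_0$ and $(j(\eta),y)\in\operatorname{dom}p_1$, there are distinct $\bar x,\bar y<\kappa$ on the same level such that
$$q_0{\restriction}\eta\Vdash\bar x<x\qquad\text{and}\qquad q_1{\restriction}\eta\Vdash\bar y<y \tag{$\dagger$}$$
in the tree $j(\dot S_\eta)$. Our aim is the following statement, for all $\zeta\le\xi$.

$(*)_\zeta$ *In $W$, any two conditions of $\mathbb B_\zeta$ with equal traces can be extended to a split pair.*

**3.2 Lemma** Let $(q_0,q_1)$ be a split pair in $\mathbb B_\zeta$. Suppose $X\in\bar M$, $X\subseteq P_\zeta$ and $r_0\Vdash p_0\in j(X)$. Then there is $u\in X$ such that $r_1\Vdash p_1\cup j(u)\in j(P_\zeta)$.

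**Proof**: Let $v$ be the common trace. List as $\langle(\eta_i,y_i):i<\theta\rangle$, $\theta<\mu$, the pairs $(\eta,y)$ with $y$ high and $(j(\eta),y)\in\operatorname{dom}p_1$. For each $i$ and each high $x$ with $(j(\eta_i),x)\in\operatorname{dom}p_0$, fix $\bar x,\bar y$ as in $(\dagger)$ for $x$ and $y_i$. Let $I_i$ be the set of these $\bar x$. Consider this property of $u$:

> $u\in X$, $v\subseteq u$, and whenever $i<\theta$ and $(\eta_i,x)\in\operatorname{dom}u\setminus\operatorname{dom}v$, there is $\bar x\in I_i$ with $u{\restriction}\eta_i\Vdash\bar x<x$.

Its parameters are in $\bar M$, and $r_0$ forces that $p_0$ has the image of this property under $j$. By elementarity, some $u\in\bar M$ has the property.

Work below $r_1$. The union $p_1\cup j(u)$ is a function, because the domains meet only in $\operatorname{dom}j(v)$. We check by induction on coordinates that it is a condition.

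The only new pairs of nodes occur at a coordinate $j(\eta_i)$. They consist of $y_i$ and a node $x$ with $(\eta_i,x)\in\operatorname{dom}u\setminus\operatorname{dom}v$. For such a pair, $j(u){\restriction}j(\eta_i)$ forces $\bar x<x$ for some $\bar x\in I_i$. Also $p_1{\restriction}j(\eta_i)$ forces $\bar y<y_i$ for some $\bar y\neq\bar x$ on the same level. So the union below $j(\eta_i)$ forces $x$ and $y_i$ to be incomparable. $\dashv$ 3.2

Let $\zeta<\xi$. Every maximal antichain of $P_\zeta$ has size $\le\mu$, so it belongs to $\bar M$ and is mapped by $j$ onto its pointwise image. Hence $u\mapsto(1,j(u))$ is a complete embedding of $P_\zeta$ into $\mathbb B_\zeta$. We suppress this map.

Call $u\in P_\zeta$ a *reduction* of $q$ if every extension of $u$ is compatible with $q$. Call two conditions *linked* if they have a common reduction. For a generic $g\subseteq P_\zeta$, the quotient $\mathbb B_\zeta/g$ consists of the conditions which have a reduction in $g$. Every dense subset of $\mathbb B_\zeta$ which lies in $W$ meets the quotient densely.

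**3.3 Lemma** If $\zeta<\xi$ and $(*)_\zeta$ holds, then any two conditions of $\mathbb B_\zeta$ with equal traces are linked.

**Proof**: Let $q_0,q_1$ have equal traces. Choose a maximal antichain $\mathcal A\subseteq P_\zeta$ each of whose members is either a reduction of $q_0$ or incompatible with $q_0$. Let $X$ be the set of $u\in P_\zeta$ which are incompatible with all members of $\mathcal A$ of the second kind. Then $X\in\bar M$, and every member of $X$ is a reduction of $q_0$. Moreover, every $(r,p)\le q_0$ satisfies $r\Vdash p\in j(X)$.

Extend $(q_0,q_1)$ to a split pair and apply 3.2. We get $u\in X$ compatible with $q_1$. Let $u'$ be a reduction of a common extension of $u$ and $q_1$. Then $u'$ is compatible with $u$, and a common extension of $u$ and $u'$ is a reduction of both $q_0$ and $q_1$. $\dashv$ 3.3

**3.4 Lemma** $(*)_\zeta$ holds for every $\zeta\le\xi$.

**Proof**: By induction on $\zeta$, using a density argument in $L[G]$.

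A *state* is a triple $(a,q_0,q_1)$, where $a=(s,\dot e)\in\mathbb A$ forces that $q_0,q_1\in\mathbb B_\zeta$. We require that the $\mathbb T$-coordinates of $q_0,q_1$ be actual threads of $s$, and that their last coordinates $p_0,p_1$ be actual functions. An extension of a state is *long* if both its threads have supremum above $\gamma(s)$.

Consider a descending sequence of states, of limit length $<\mu$, whose successor steps are long. By 3.1 and the closure of $\mathbb E$ and $\mathbb Q$, it has a lower bound whose functions are the unions of those in the sequence. The same holds with any $\eta<\zeta$ in place of $\zeta$.

*First step.* Suppose $\eta<\zeta$, and $(a,q_0,q_1)$ is a state for $\mathbb B_\eta$ in which $a$ forces that $q_0,q_1$ are linked. We show that it has a long extension with equal traces.

Over $W$, take a generic $g\subseteq P_\eta$ containing a common reduction. The function $\bigcup g$ is total, and each $q_k$ is compatible with all members of $g$. So both traces are contained in $\bigcup g$, and hence in a single $u\in g$. Inside $\mathbb B_\eta/g$, extend each $q_k$ so that its function contains $j(u)$ and its thread reaches above $\gamma(s)$. The new conditions are linked, and each of their traces contains both old traces.

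Extend $a$ to force this about specific conditions. Repeat the procedure $\omega$ times and take the lower bound described above. Its traces are equal.

*Second step.* Let $(a,q_0,q_1)$ be a state for $\mathbb B_\zeta$ with equal traces, and let $\eta,x,y$ be as in the definition of a split pair. We find a long extension with equal traces in which $(\dagger)$ holds for $\eta,x,y$.

By the induction hypothesis and 3.3, $q_0{\restriction}\eta$ and $q_1{\restriction}\eta$ are linked. Take a generic $g\subseteq P_\eta$ containing a common reduction. In $W[g]$, consider the set of all $\bar x<\kappa$ such that some extension of $q_0{\restriction}\eta$ in $\mathbb B_\eta/g$ forces $\bar x<x$. This set meets every level of $S_\eta$.

Since $j(S_\eta)$ end extends $S_\eta$, the set would be a cofinal branch of $S_\eta$ if it met each level just once. There is no such branch in $W[g]$, so it meets some level twice. Extend $q_1{\restriction}\eta$ inside the quotient to decide the predecessor $\bar y$ of $y$ on that level. Then extend $q_0{\restriction}\eta$ inside the quotient to force $\bar x<x$ for some $\bar x\ne\bar y$ on that level. The two extensions are linked.

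Extend $a$ to force this, and apply the first step. Then put back the unchanged coordinates $\ge j(\eta)$ of $p_0$ and $p_1$. This gives the required state.

Now start with any state with equal traces. It presents fewer than $\mu$ triples $\eta,x,y$. Treat them one after another by the second step, taking lower bounds at limit stages. Equality of traces is preserved at limits, and $(\dagger)$ is preserved under extension.

If new triples have appeared, treat them in the same way. After at most $\omega$ such rounds we reach a state whose pair is split. By density, $(*)_\zeta$ follows. $\dashv$ 3.4

Since $P_\xi$ is not $\kappa$-cc, $\bar M$ contains an antichain $\bar u=\langle u_\alpha:\alpha<\kappa\rangle$ of $P_\xi$. Choose $q=(r,p)\in\mathbb B_\xi$ with $r\Vdash p=j(\bar u)_\kappa$. By $(*)_\xi$, extend $(q,q)$ to a split pair.

Apply 3.2 to the set $X$ of conditions which extend some $u_\alpha$. For some $\alpha<\kappa$, $r_1$ then forces that $j(\bar u)_\alpha=j(u_\alpha)$ is compatible with $j(\bar u)_\kappa$. This contradicts the elementarity of $j$. $\dashv$ 3

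**4. Corollary** Suppose $V=L$, $\kappa>\mu$ is weakly compact, and $\chi\le\mu$ is infinite and regular. There is a generic extension, with no new sequences of ordinals of length $<\mu$, in which $\kappa=\mu^+$, $\mu^{<\mu}=\mu$, and:

(1) There is no Souslin tree on $\mu^+$.

(2) $\square_{\mu,2}$ holds, and every stationary subset of $\mu^+$ has a non reflecting stationary subset.

(3) There is a $\chi$-complete $\mu^+$-Aronszajn tree with an ascent path, no antichain of which meets stationarily many levels of cofinality $\ge\chi$. This tree is not special in any extension with the same cofinalities.

**Proof**: Apply Theorem 2 in the model of Theorem 3. The $\square_{\mu,2}$-sequence survives, because cardinals are preserved.

Any stationary set has a stationary subset $S$ of limit ordinals on which $\{\operatorname{otp}t:t\in\mathcal C_\alpha\}$ is constant. If $\operatorname{cf}\delta>\omega$ and $t\in\mathcal C_\delta$, then at most two limit points of $t$ below $\delta$ lie in $S$. So $S$ does not reflect.

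The last assertion of (3) follows from Lemma 3 of [ShSt 279]: if $\operatorname{cf}\mu>\omega$, a tree of height $\mu^+$ with an $\omega$-ascent path is not special. $\dashv$ 4

**5. Remark** Taking $\chi=\mu$ gives a $\mu$-complete tree. Taking $\chi=\omega$ gives a tree with no stationary antichain at all. For $\mu=\aleph_1$ both models satisfy $CH+SH(\aleph_2)$. By (1), (2) and the theorem of [G], or that of [KoSh], we necessarily have $2^\mu>\mu^+$ in these models.

**6. Problem** (1) Is $CH+SH(\aleph_2)$ consistent with $\square(\aleph_2)$? The proof of 2.6 cannot give this. A $\square(\kappa)$-sequence has at most one thread in any model where $\operatorname{cf}\kappa>\omega$, so a thread has no translates.

(2) Does $CH+SH(\aleph_2)$ imply that $\aleph_2$ is weakly compact in $L$? By Corollary 4, a proof would have to use more than the existence of $\square_{\omega_1,2}$-sequences, non reflecting stationary sets and Aronszajn trees with ascent paths.
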